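\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\smt}{\mathrm{StTree}}
\newcommand{\tsp}{\mathrm{SubsetTSP}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\len}[1]{\lVert #1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A Short Proof of the Approximation Schemes for Subset TSP\\
and Steiner Tree on Geometric Intersection Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

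\begin{document}
\maketitle

\begin{abstract}
Kisfaludi-Bak and Marx [STOC'26] showed that Subset TSP and Steiner Tree have
efficient approximation schemes on intersection graphs of similarly sized
connected fat polygons. We give a short proof of their algorithmic theorems,
with better dependence on $\eps$. Up to factors polylogarithmic in $1/\eps$,
hidden by $\tilde O$, the bounds are as follows.
\begin{enumerate}
\item Subset TSP has a spanner of size $\tilde O(\eps^{-9})\cdot\opt$ and a
$(1+\eps)$-approximation in time $2^{\tilde O(\eps^{-4})}n^{O(1)}$.
\item Steiner Tree has a spanner of size $2^{\tilde O(\eps^{-7})}\cdot\opt$.
\item Steiner Tree has a $(1+\eps)$-approximation in time
$2^{\tilde O(\eps^{-11})}n^{O(1)}$.
\end{enumerate}
We cut the graph into small tiles and replace every tile far from the terminals
by a planar graph with almost the same boundary distances. This is possible
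because a matrix that is Monge up to an additive constant is close to a Monge
matrix. The spanner constructions then run in an actual planar graph. We include
short proofs of the planar structure theorems that we need.
\end{abstract}

\section{Introduction}

Given a graph and a set $T$ of terminals, Steiner Tree asks for a shortest tree
containing $T$, and Subset TSP asks for a shortest closed walk visiting $T$. Both
problems are APX-hard. On planar graphs they have \emph{efficient
polynomial-time approximation schemes} (EPTASs), that is,
$(1+\eps)$-approximations running in time $f(\eps)\,n^{O(1)}$. This was shown by
Klein~\cite{Klein06} for Subset TSP, and by Borradaile, Klein, and
Mathieu~\cite{BKM09} for Steiner Tree. These algorithms first find a
\emph{spanner}, a part of the graph that is not much larger than the optimum and
contains a near-optimal solution. They then contract a cheap part of the spanner
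to make the treewidth small.

Kisfaludi-Bak and Marx~\cite{KM26} extended these results to unweighted
intersection graphs of connected polygons. A polygon is \emph{$\beta$-fat} if it
lies between two disks whose radii have ratio at least $\beta$. A set of
polygons is \emph{$\delta$-similarly sized} if the ratio of any two diameters is
at least $\delta$. Throughout the paper, $G$ is the intersection graph of
$\delta$-similarly sized $\beta$-fat connected polygons, called \emph{objects}.
The objects are given in the input and have $n$ corners in total. Constants in
the $O$-notation may depend on $\beta$ and $\delta$. An \emph{$\eps$-spanner} of
$(G,T)$ is an induced subgraph that contains $T$ and whose optimum is at most
$1+\eps$ times the optimum $\opt$ of $G$. Its \emph{size} is its number of
vertices.

\begin{theorem}[Kisfaludi-Bak and Marx {\cite[Theorems 1.4--1.6]{KM26}}]\label{thm:km}
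For Subset TSP, an $\eps$-spanner of size $O(\eps^{-10})\cdot\opt$ can be found
in polynomial time, and a $(1+\eps)$-approximate solution in time
$2^{O(\eps^{-5}\log(1/\eps))}\poly(n)$. For Steiner Tree, an $\eps$-spanner of
size $2^{O(\eps^{-7.5})}\cdot\opt$ can be found in time
$2^{O(\eps^{-7.5})}\poly(n)$, and a $(1+\eps)$-approximate solution in time
$2^{O(\eps^{-33})}\poly(n)$.
\end{theorem}

Their proof carries out the planar constructions inside the intersection graph.
Crossing paths need not share a vertex there, so every rerouting has an additive
cost, and every step of the planar argument has to be rebuilt to absorb it.

\subsection{Our results}

We reprove Theorem~\ref{thm:km} in the following stronger form, where
$\ell=\log_2(1/\eps)$ and $0<\eps\leq 1/2$. All algorithms are deterministic.

\begin{theorem}[Subset TSP]\label{thm:tsp}
Given $G$, $T$, and $\eps$, we can find
\begin{enumerate}
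\item an $\eps$-spanner of size $O(\eps^{-9}\ell^7)\cdot\tsp(G,T)$ in polynomial
time, and
\item a $(1+\eps)$-approximate solution in time $2^{O(\eps^{-4}\ell^4)}\poly(n)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Steiner tree spanner]\label{thm:stspanner}
Given $G$, $T$, and $\eps$, we can find an $\eps$-spanner of size
$2^{O(\eps^{-7}\ell^2)}\cdot\smt(G,T)$ in time $2^{O(\eps^{-7}\ell^2)}\poly(n)$.
\end{theorem}

\begin{theorem}[Steiner tree EPTAS]\label{thm:stalg}
Given $G$, $T$, and $\eps$, we can find a $(1+\eps)$-approximate Steiner tree in
time $2^{O(\eps^{-11}\ell^5)}\poly(n)$.
\end{theorem}

Theorem~\ref{thm:stalg} also subsumes the doubly exponential scheme
of~\cite{KM26}. We do not revisit the hardness results of that paper. Our proofs
use no statement from~\cite{KM26}, \cite{Klein06}, or~\cite{BKM09}. They rely on
the Klein--Plotkin--Rao decomposition (Theorem~\ref{thm:kpr}) and on textbook
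facts about treewidth and exact algorithms.

\paragraph*{Related techniques}
The cells and the terminal reduction of Section~\ref{sec:prelim} come
from~\cite{KM26}, as does the idea of keeping a neighborhood of an approximate
solution intact. Lemma~\ref{lem:sketch} is a variant of their Lipschitz embedding
into a planar graph. Such embeddings exist for all string graphs, by
Davies~\cite{Davies25} and by Chang, Conroy, Tan, and Zheng~\cite{CCTZ26}, and
our construction contracts connected regions as in~\cite{CCTZ26}.

The closest earlier planarization result is also in~\cite{CCTZ26}: string graphs
have planar emulators with stretch $1+\eps$ and additive error
$O(\eps^{-4}\log^{17}n)$. An EPTAS needs an error independent of $n$, and our
construction is different. It uses the known fact that cyclic Monge metrics are
realized by planar graphs~\cite{HLST88,CO20}, in the form given by circular
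splits~\cite{BD92}. Le, Tierno, and Yang~\cite{LTY26} planarize approximate
boundary distances with a multiplicative error by linear programming. We are not
aware of an earlier statement of the additive bound in Lemma~\ref{lem:round}.

Strips and the subset spanner are due to Klein~\cite{Klein06}. Columns, bricks,
and the replacement of subtrees by boundary paths are due to Borradaile, Klein,
and Mathieu~\cite{BKM09}. Moving crossings to portals on a shifted partition goes
back to Arora~\cite{Arora98}. Further credits appear where the ideas are used.

\subsection{Organization}

Section~\ref{sec:overview} outlines the proof and Section~\ref{sec:prelim} fixes
notation. Sections~\ref{sec:tiles} and~\ref{sec:emulator} construct the tiles and
their planar replacements. Sections~\ref{sec:contract} and~\ref{sec:planar}
concern planar structures only and can be read independently of the geometry.
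Theorem~\ref{thm:tsp} is proved in Section~\ref{sec:tsp}, and
Theorems~\ref{thm:stspanner} and~\ref{thm:stalg} in Section~\ref{sec:steiner}.

\section{Overview}\label{sec:overview}

\subsection{Earlier techniques}

In a planar graph, one starts from an approximate solution and adds shortcuts
until every face is a \emph{strip}, bounded by two nearly shortest
paths~\cite{Klein06}. For Subset TSP, it remains to add a few paths across each
strip. For Steiner Tree, cheap \emph{columns} cut the strips into \emph{bricks},
and a near-optimal tree enters each brick only at $\poly(1/\eps)$
\emph{portals}~\cite{BKM09}. To do this in an intersection graph, \cite{KM26}
introduces wireframes and object frames, restricts objects to faces, uncrosses
columns and trees, sparsifies cliques, and lifts a contraction decomposition
through the bricks. The proof below needs none of these steps.

\subsection{The new proof}

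\paragraph*{(NEW) Planar replacements for tiles}
We cut $G$ into \emph{tiles} of width about $L\approx\ell/\eps$ that communicate
through \emph{ports}. For a suitable shift, an optimal solution passes only
$O(\opt/L)$ ports, so we can afford an error of $O(\log L)$ at each of them. Two
crossing paths in a tile come within constant distance of each other. The
distances between the ports therefore satisfy the Monge inequalities up to a
constant. Changing them by $O(\log L)$ makes the inequalities exact, and then
they are the distances of a planar \emph{gadget}.

\paragraph*{(NEW) Near and far tiles}
A gadget preserves paths, but not trees with three or more leaves. So we use
gadgets only far from the terminals, where a tree branches rarely. A tile near
the terminals is kept as it is. It has $\poly(1/\eps)$ ports and terminals, so
the cost of connecting any subset of them can be computed exactly, however large
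its cliques are. To the planar part of the algorithm, a near tile is one more
brick.

\paragraph*{(NEW) A short portal lemma}
We replace the case analysis of~\cite{BKM09} by one inequality. Cut a tree at
distance $t$ from the boundary of a brick, and replace its lower parts by
boundary paths. This costs an amount proportional to the number of cut points,
and it saves the side branches below them. An integration shows that for some
$t$ the saving pays for almost all of the cost.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Graphs and lengths}
The edges of $G$ have length $1$. Auxiliary graphs have nonnegative edge lengths
and may have loops and parallel edges. The length of a subgraph or walk $F$ is
$\len F$, and $P[u,v]$ is the part of a path $P$ between $u$ and $v$. We write
$\smt(\Gamma,Y)$ for the length of a shortest tree in $\Gamma$ containing $Y$,
and $\tsp(\Gamma,Y)$ for that of a shortest \emph{tour}, a closed walk visiting
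$Y$. A tree that is $(1+\eps)$-approximate in length is also
$(1+\eps)$-approximate in its number of vertices, the measure used
in~\cite{KM26}.

We assume that $G$ is connected, $|T|\geq2$, and $\eps$ is smaller than a
suitable constant. It suffices to obtain the ratio $1+O(\eps)$. We fix
\[
L=\lceil \ell/\eps\rceil,\qquad r=\lceil L\ell/\eps\rceil=\Theta(\eps^{-2}\ell^2).
\]

\paragraph*{Cells and terminals}
Scale the plane so that every object contains a point of $\mathbb Z^2$ and has
diameter at most $\alpha=O(1)$. Assign each object to one such point. A
\emph{cell} is the set of objects assigned to the same point. Every cell is a
clique and is adjacent to $O(1)$ other cells.

\begin{lemma}[cf.\ {\cite[Section 7]{KM26}}]\label{lem:terminals}
Let $T'$ contain $\min(|T\cap C|,\lceil1/\eps\rceil)$ terminals of each cell $C$,
and let $X=T\setminus T'$. For either problem, a $(1+O(\eps))$-approximate
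solution for $T'$ can be extended to one for $T$ in polynomial time, adding only
vertices of $X$.
\end{lemma}

\begin{proof}
At most $\eps|T|$ cells meet $X$. In each such cell $C$, we attach $X\cap C$ to a
terminal of $T'\cap C$ by a path or a closed walk. This costs at most
$|X|+\eps|T|$ in total. As $|T|\leq\opt+1$, it remains to find a solution for
$T'$ of length at most $\opt-|X|+O(\eps|T|)$.

Take an optimal solution for $T$ with the fewest edges between different cells.
If a tree has two edges between cells $C$ and $C'$, one of them can be exchanged
for an edge inside $C$ or $C'$. If a tour has two steps $uu'$ and $vv'$ from $C$
to $C'$, we can use $uv$ and $u'v'$ instead and reverse the part in between. So
only $O(1)$ edges of the solution leave each cell, and all but $O(\eps|T|)$
vertices of $X$ are incident only to edges inside their cell. Since cells are
cliques, we can bypass these vertices, saving at least $1$ for each.
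\end{proof}

From now on, every cell has $O(1/\eps)$ terminals; the set $X$ is added to the
spanners at the end. If $|T|\leq\eps^{-4}$, both problems can be solved exactly
in time $2^{O(|T|)}\poly(n)$~\cite{HK62,DW71}. In this case the optimal tree
gives a spanner for Steiner Tree, and shortest paths between all pairs of
terminals give one of size $O(\eps^{-8})\opt$ for Subset TSP. So we assume
$|T|>\eps^{-4}$. In particular, $\opt\geq r$ and $1/\eps\leq n$.

\paragraph*{Chopping}
To \emph{chop} a graph with offset $a$, run a breadth-first search from the first
vertex of each component, and delete the edges between levels $i$ and $i+1$ for
all $i\equiv a\pmod L$.

\begin{theorem}[Klein, Plotkin, and Rao~\cite{KPR93}; see also~\cite{Rao99}]\label{thm:kpr}
Chop an unweighted planar graph $R$ three times in succession, with any offsets.
Then any two vertices in the same component of the result are at distance $O(L)$
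in $R$.
\end{theorem}

\section{Cutting an intersection graph into tiles}\label{sec:tiles}

\subsection{A planar sketch}

\begin{lemma}\label{lem:sketch}
In polynomial time we can compute a connected plane graph $R$ and a nonempty set
$R_v\subseteq V(R)$ for each object $v$, with the following properties.
\begin{enumerate}[label=\textup{\textbf{R\arabic*}}]
\item Each $R[R_v]$ is connected and has $O(1)$ vertices, all within Euclidean
distance $O(1)$ of $v$. Every vertex and edge of $R$ lies in some $R[R_v]$.
\item If $uv\in E(G)$, then $R_u\cap R_v\neq\emptyset$. If
$R_u\cap R_v\neq\emptyset$, then $\dist_G(u,v)=O(1)$.
\item Every edge of $R$ has Euclidean diameter $O(1)$, and every disk of radius
$s\geq1$ contains $O(s^2)$ vertices of $R$. In particular, $R$ has bounded
degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate the arrangement of all polygon edges. Let $A_v$ be the graph formed
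by the vertices and edges of the triangulation that lie in $v$. It is connected,
and two objects intersect if and only if their graphs share a vertex. Let
$A=\bigcup_vA_v$. For a cell $C$, the graph $A_C=\bigcup_{v\in C}A_v$ is
connected and lies within distance $\alpha$ of the grid point of $C$. Color the
cells by their grid points modulo $\lfloor2\alpha\rfloor+1$. There are $O(1)$
colors, and the graphs $A_C$ of one color are disjoint.

We partition $V(A)$ into connected \emph{regions}, processing the cells color by
color. If no vertex of $A_C$ is assigned yet, then $V(A_C)$ becomes a new region,
centered at the grid point of $C$. Otherwise, while $A_C$ has an unassigned
vertex with an assigned neighbor in $A_C$, we add it to the region of that
neighbor. During one color, an old region grows only inside graphs $A_C$ that it
already met, so its radius grows by at most $2\alpha$. Hence every region lies
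within distance $O(1)$ of its center, and the centers are distinct grid points.

Obtain $R$ from $A$ by contracting each region along a spanning tree and deleting
loops and parallel edges. Let $R_v$ be the set of regions that meet $A_v$. Only
the second part of R2 needs an argument. The objects meeting one region induce a
connected subgraph of $G$, because the region is connected and each of its edges
lies in an object. This subgraph is covered by $O(1)$ cliques, so it has diameter
$O(1)$.
\end{proof}

\subsection{Tiles and ports}

Fix a \emph{shift} $\sigma\in\{0,\dots,L-1\}^3$ and chop $R$ with these three
offsets. Our algorithms try all $L^3$ shifts. For the vertex set $C$ of a
resulting component, let $\hat C$ be the union of the drawing of $R[C]$ and its
bounded faces. Since the drawings are connected and disjoint, any two sets
$\hat C$ are disjoint or nested. A \emph{tile} $P$ is the set of vertices of $R$
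in an inclusion-maximal $\hat C$. A \emph{port} is the midpoint of an edge
joining two tiles, and it belongs to both.

\begin{lemma}\label{lem:tiles}
The tiles have the following properties.
\begin{enumerate}[label=\textup{\textbf{T\arabic*}}]
\item Each $R[P]$ is connected, has Euclidean diameter $O(L)$, and has $O(L^2)$
vertices and ports.
\item Each $R[P]$ lies in a closed topological disk $D_P$ with the ports of $P$
on its boundary. These disks are disjoint except for shared ports.
\item Any two ports of a tile are joined by a walk of length $O(L)$ in $R$.
\item Each edge of $R$ carries a port for at most a $3/L$ fraction of the shifts.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ come from $\hat C$. An edge leaving $P$ starts in $C$ and otherwise lies
outside $\hat C$. Together with Theorem~\ref{thm:kpr}, this gives T3. It also
gives T2: take a thin neighborhood of $\hat C$ and of the half-edges leading to
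the ports. The set $\hat C$ lies in the convex hull of the drawing of $R[C]$, so
T1 follows from R3 and the connectivity of $R$. Finally, an edge carrying a port
was deleted by a chop, and given the earlier offsets, each chop deletes it for at
most one offset.
\end{proof}

The \emph{tile graph} $G_P$ has a vertex $(v,x)$ for each object $v$ and each
$x\in R_v\cap P$, called a \emph{copy} of $v$ over $x$. It also has a vertex for
each port of $P$. Its edges are the following.
\begin{itemize}
\item Copies $(u,x)$ and $(v,x)$ are joined by an edge of length
$\dist_G(u,v)=O(1)$.
\item Copies $(v,x)$ and $(v,y)$ with $xy\in E(R)$ are joined by an edge of
length $0$.
\item For the port on an edge $xy$ with $x\in P$, fix an object $v$ with
$x,y\in R_v$, the same one for both tiles. The port represents $v$ and is joined
to $(v,x)$ by an edge of length $0$.
\end{itemize}
Let $G_\sigma=\bigcup_PG_P$; every port has degree $2$ in this graph. Mapping
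each vertex to its object does not increase distances. Conversely, by R1, a walk
with $j$ edges in $R$ \emph{lifts} to a walk of length $O(j+1)$ in $G_\sigma$
through the same ports.

We identify each terminal with one of its copies. Let $B_P$ be the set of ports
and terminals in $G_P$, and let $t_P$ be the number of these terminals. The
copies over one vertex of $R$ come from $O(1)$ cells. Lifting a spanning tree of
$R[P]$ gives the last of the bounds
\begin{equation}\label{eq:bag}
t_P=O(L^2/\eps),\qquad |B_P|=O(L^2/\eps),\qquad \smt(G_P,B_P)=O(|P|+t_P).
\end{equation}
Since $|T|>\eps^{-4}$, at least two tiles contain terminals.

\subsection{Near tiles and good shifts}

Compute a $2$-approximate Steiner tree of $(G,T)$, and let $R_0$ be the union of
the sets $R_v$ over its vertices. Then $R[R_0]$ is connected and has $O(\opt)$
vertices, for either problem. A tile is \emph{near} if it has a vertex within
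distance $r$ of $R_0$ in $R$, and \emph{far} otherwise. The union of the near
tiles is connected in $R$. By R1 and R2, every object with a copy in a far tile
is at distance $\Omega(r)$ from $T$ in $G$.

\begin{lemma}\label{lem:good}
For every shift, the near tiles have $O(r\cdot\opt)$ vertices and ports in total.
Moreover, some shift is \emph{good}, meaning that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G_\sigma$ has a solution of length $(1+O(\eps))\opt$ that passes through
ports $O(\opt/L)$ times, and
\item the near tiles have $O(r\cdot\opt/L)$ ports in total.
\end{enumerate}
\end{lemma}

\begin{proof}
For every shift, the near tiles lie in the fixed set $Z$ of vertices within
Euclidean distance $O(r)$ of $R_0$. As $R[R_0]$ is connected, $Z$ is covered by
$O(1+\opt/r)$ disks of radius $O(r)$. Hence $|Z|=O(r\cdot\opt)$.

Take an optimal solution in $G$. Represent each of its edges $uv$ by the edge
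$(u,x)(v,x)$ for some $x\in R_u\cap R_v$. At each vertex $v$ of the tree, or each
visit of the tour to $v$, connect the required copies of $v$ by $O(1)$ steps
along edges of $R[R_v]$. These $O(\opt)$ steps do not depend on $\sigma$. A step
inside a tile is free. A step between two tiles is replaced by a detour of length
$O(1)$ through the port.

By T4, the average number of detours is $O(\opt/L)$, and the average number of
ports on edges incident to $Z$ is $O(|Z|/L)$. By Markov's inequality, some shift
satisfies both bounds.
\end{proof}

\section{Replacing tiles by planar graphs}\label{sec:emulator}

A \emph{rectangle} of a matrix is the product of an interval of rows and an
interval of columns. The next lemma is the stability of the Monge property,
stated in terms of second differences.

\begin{lemma}\label{lem:round}
Let $\mu_0$ be a rational $m\times m$ matrix in which every rectangle has sum at
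least $-\gamma$, where $\gamma\geq0$. In polynomial time we can compute a
nonnegative matrix $\mu$ such that the sums of $\mu$ and $\mu_0$ over any
rectangle differ by at most $2\gamma(1+\lceil\log_2m\rceil)$.
\end{lemma}

\begin{proof}
For $0\leq i,j\leq m$, let $f_i(j)$ be the sum of $\mu_0$ over the first $i$ rows
and the first $j$ columns. The hypothesis says that
\begin{equation}\label{eq:almost}
f_i(j')-f_i(j)\leq f_{i'}(j')-f_{i'}(j)+\gamma
\qquad\text{for } i\leq i' \text{ and } j\leq j'.
\end{equation}
Say that a function $g_i$ has \emph{error} $e$ if $f_i-e\leq g_i\leq f_i$. We
find $g_0,\dots,g_m$ with error $\gamma(1+\lceil\log_2m\rceil)$ such that every
$g_i-g_{i-1}$ is nondecreasing. Then
$\mu(i,j)=g_i(j)-g_{i-1}(j)-g_i(j-1)+g_{i-1}(j-1)$ is as required.

Start with $g_0=0$ and $g_m(j)=\min_{l\geq j}f_m(l)$. These have error $\gamma$,
and $g_m-g_0$ is nondecreasing. Now suppose that $g_a$ and $g_b$ have error $e$,
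that $u=g_b-g_a$ is nondecreasing, and that $b-a\geq2$. For
$c=\lfloor(a+b)/2\rfloor$ define, in the manner of McShane's extension
formula~\cite{McShane34},
\[
g_c(j)=\min_l\Big(f_c(l)+\max\big\{g_a(j)-g_a(l),\ g_b(j)-g_b(l)\big\}\Big).
\]
Both differences
\begin{align*}
g_c(j)-g_a(j)&=\min_l\big(f_c(l)-g_a(l)+\max\{0,\,u(j)-u(l)\}\big),\\
g_b(j)-g_c(j)&=\max_l\big(g_b(l)-f_c(l)+\min\{0,\,u(j)-u(l)\}\big)
\end{align*}
are nondecreasing in $j$. Taking $l=j$ shows $g_c\leq f_c$. For $l\geq j$,
inequality~\eqref{eq:almost} gives
\[
g_a(j)-g_a(l)\geq f_a(j)-f_a(l)-e\geq f_c(j)-f_c(l)-e-\gamma,
\]
and for $l\leq j$ the same holds with $b$ in place of $a$. So $g_c$ has error
$e+\gamma$. We recurse on $(a,c)$ and $(c,b)$; the depth is
$\lceil\log_2m\rceil$.
\end{proof}

\begin{lemma}[Gadgets]\label{lem:gadget}
For each tile $P$ we can compute in polynomial time a connected plane graph $H_P$
with positive edge lengths, drawn in $D_P$ and meeting its boundary exactly in
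the ports. Each port is incident to a single \emph{pendant} edge, of length at
least $1$, and any two ports $p,q$ satisfy
\[
\dist_{G_P}(p,q)\leq\dist_{H_P}(p,q)\leq\dist_{G_P}(p,q)+O(\ell).
\]
\end{lemma}

\begin{proof}
Let $p_0,\dots,p_{m-1},p_m=p_0$ be the ports in their order around $D_P$, and put
$d(a,b)=\dist_{G_P}(p_a,p_b)$. Let $0\leq a<b\leq c<e\leq m$. Shortest paths from
$p_a$ to $p_c$ and from $p_b$ to $p_e$ project to curves in $D_P$ whose ends
interleave or coincide. So the two paths contain copies over a common vertex of
$R$. These copies are at distance $O(1)$, and exchanging the tails there gives
\begin{equation}\label{eq:fourpoint}
d(a,e)+d(b,c)\leq d(a,c)+d(b,e)+O(1).
\end{equation}

For $0\leq i<j<m$ define
\[
\mu_0(i,j)=\tfrac12\big(d(i,j)+d(i+1,j+1)-d(i,j+1)-d(i+1,j)\big).
\]
The sum over $[a,b)\times[c,e)$ telescopes to
$\frac12(d(a,c)+d(b,e)-d(a,e)-d(b,c))$, which is at least $-O(1)$
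by~\eqref{eq:fourpoint}. Fill the entries with $i\geq j$ with a number so large
that every rectangle containing one of them has positive sum. Let $\mu$ be the
matrix given by Lemma~\ref{lem:round}. Its rectangle sums have error
$O(\log(m+1))=O(\ell)$.

Regard $D_P$ as a round disk, and call the boundary arc from $p_i$ to $p_{i+1}$
\emph{gap} $i$. For each $i<j$ draw a straight chord from gap $i$ to gap $j$, in
general position, with weight $\mu(i,j)+1/m^2$. Place a vertex in each face of
the chord arrangement. Join the vertices of adjacent faces by an edge whose
length is the weight of the chord between them. The distance between two faces is
the total weight of the chords separating them: every path crosses these chords,
and a straight segment crosses each of them once and no others.

For $0\leq a<b<m$, the chords separating $p_a$ from $p_b$ form the rectangles
$[0,a)\times[a,b)$ and $[a,b)\times[b,m)$. The sum of $\mu_0$ over them is
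\[
\tfrac12\big(d(0,a)+d(a,b)-d(0,b)\big)+\tfrac12\big(d(a,b)+d(b,m)-d(a,m)\big)=d(a,b).
\]
So the faces containing $p_a$ and $p_b$ are at distance $d(a,b)\pm O(\ell)$. Join
every port to the vertex of its face by an edge of length $C\ell$, for a
sufficiently large constant $C$.
\end{proof}

By T2, the union $H=\bigcup_PH_P$ is a plane graph. The \emph{hybrid graph} $G^*$
is the union of the tile graphs $G_P$ of the near tiles and the gadgets $H_P$ of
the far tiles.

\begin{observation}\label{obs:emulate}
The following hold for every shift.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A walk in $G^*$ between ports or terminals yields a walk in $G$, through
the objects of the same ports and terminals, that is no longer. In particular,
every vertex of a far gadget is at distance $\Omega(r)$ from $T$ in $G^*$.
\item A walk in $G_\sigma$ between two ports that passes $j$ ports yields walks
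in $H$ and in $G^*$, through the same ports, that are longer by $O(j\ell)$.
\item Two ports of the same tile are at distance $O(L)$ in $G$, and at distance
$O(L\ell)$ in $H$ and in $G^*$.
\end{enumerate}
\end{observation}

\begin{proof}
For (i) and (ii), cut the walk at the ports and apply Lemma~\ref{lem:gadget} to
each passage through a tile. For (iii), lift the walk of T3 and apply (ii).
\end{proof}

\section{Contraction decomposition for planar families}\label{sec:contract}

Tiles and bricks will both be described by small vertex sets through which a
solution communicates with the rest of the graph.

\begin{definition}
Let $\cB$ be a family of vertex sets, called \emph{groups}, in a connected graph
$\Gamma$ with terminals $T$. The family is \emph{planar} if the incidence graph
between vertices and groups is planar. Its \emph{weight} is
\[
W(\cB)=\sum_{B\in\cB}|B|\cdot\smt(\Gamma,B).
\]
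A \emph{piece} is a nonempty subset $Y$ of a group, and its \emph{cost} is
$\smt(\Gamma,Y)$. A \emph{$\cB$-tree} is a collection of pieces that forms a
connected hypergraph covering $T$. A \emph{$\cB$-tour} is a closed walk through
$T$ whose steps are two-element pieces. Their cost is the total cost of the
pieces used.
\end{definition}

We use the layer version of the planar contraction
decomposition~\cite{Klein08,MMNT22} and recall its proof. The \emph{layer} $V_i$
of a plane graph consists of the vertices on the outer face after
$V_1,\dots,V_{i-1}$ are deleted. Adjacent vertices lie in equal or consecutive
layers.

\begin{lemma}\label{lem:layers}
Let $\Pi$ be a plane graph, let $k\geq2$, and let $V^a$ be the union of the
layers $V_i$ with $i\equiv a\pmod k$. Contracting the edges of $\Pi[V^a]$ yields
a graph of treewidth $O(k)$.
\end{lemma}

\begin{proof}
A component of $\Pi[\bigcup_{j>i}V_j]$ lies in a bounded face of $\Pi[V_i]$. The
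components of $\Pi[V_i]$ are not nested, so only one of them is incident to this
face. Hence the contracted graph is glued, along single vertices, from graphs
that consist of at most one vertex plus a minor of $k$ consecutive layers. Such
layers induce a $k$-outerplanar graph, which has treewidth less than
$3k$~\cite{Bod98}.
\end{proof}

\begin{theorem}\label{thm:dp}
Let $k\geq2$, and let $\cB$ be a planar family whose groups cover $T$ and have
size at most $k$. In time $k^{O(k)}\poly(|\Gamma|+|\cB|)$ we can find a Steiner
tree of $(\Gamma,T)$ whose length exceeds the minimum cost of a $\cB$-tree by
$O(W(\cB)/k)$. The same holds for tours and $\cB$-tours.
\end{theorem}

\begin{proof}
Embed the incidence graph in the plane. Let a group $B$ have members
$u_1,\dots,u_b$ in cyclic order. Replace the node of $B$ by a $b\times b$ grid,
and join $u_i$ to the $i$th vertex of its top row. Call the resulting plane graph
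$\Pi$. For a residue $a$ modulo $k$, a group is \emph{bought} if its grid meets
$V^a$. The grid of $B$ meets fewer than $2|B|$ layers. So we can choose $a$ such
that the bought groups satisfy $\sum\smt(\Gamma,B)\leq2W(\cB)/k$; these costs are
computed in time $2^{O(k)}$ times a polynomial~\cite{DW71}.

Contract all edges incident to the grids of the bought groups. This merges the
members of the groups into \emph{classes}. Every edge of $\Pi$ has an end in a
grid, so all edges of $\Pi[V^a]$ are contracted. By Lemma~\ref{lem:layers}, the
result has a tree decomposition of width $O(k)$, and one can be found within the
time bound~\cite[Section 7.6]{CFK15}. In its bags, replace the vertex $(i,j)$ of
each remaining grid by the classes of $u_i$ and $u_j$. The bags containing a
class still form a subtree, because $u_i$ together with row $i$ and column $i$ is
connected. Any two classes of an unbought group now share a bag, so by the Helly
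property all of them do.

We have obtained a tree decomposition of width $O(k)$ of the hypergraph formed by
the unbought groups on the classes. The standard dynamic
program~\cite[Section 7.3]{CFK15} finds a cheapest collection of their pieces
that is connected on the classes and covers the classes of the terminals. A state
records which classes of a bag are covered and how they are partitioned into
components. Each piece is offered at one bag that contains its group. For tours,
we use only two-element pieces, each at most twice, record the parities of the
degrees, and require even degrees. There are $k^{O(k)}$ states per bag. Every
$\cB$-tree or $\cB$-tour projects to a feasible collection of no greater cost.

Finally, realize the chosen pieces in $\Gamma$, and add the Steiner trees of the
bought groups in the classes that we visit. These connect each such class. For a
tour, each class has an even number of vertices of odd degree. So we can make all
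degrees even by taking each added edge once or twice.
\end{proof}

\section{Strips and bricks in planar graphs}\label{sec:planar}

A \emph{patch} is a connected plane graph with positive edge lengths whose outer
face is bounded by a cycle $\partial$. Let $M$ be a connected subgraph, with at
least one edge, of a connected plane graph. Each face of $M$ can be \emph{cut
open} into a patch: take everything drawn in the face together with its boundary
walk, and duplicate the vertices and edges that the walk repeats. The boundaries
of these patches have total length $2\len M$.

\subsection{Strips and the subset spanner}

\begin{lemma}[Klein~\cite{Klein06}]\label{lem:strips}
Given a patch, we can compute in polynomial time a subgraph containing
$\partial$, the \emph{skeleton}, whose inner faces are \emph{strips} in the
following sense. The boundary of a strip consists of two paths $N$ and $S$ with
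the same ends, which may coincide. Within the strip, $N$ is a shortest path, and
every proper subpath of $S$ is at most $1+\eps$ times as long as the distance
between its ends. Moreover, $\len N\leq\len S$, and the sum of $\len S$ over all
strips is $O(\len\partial/\eps)$.
\end{lemma}

\begin{proof}
Start with $\partial$ and one unfinished face. In an unfinished face, call a
boundary arc \emph{bad} if it is more than $1+\eps$ times as long as the distance
between its ends within the closed face. The whole boundary, read from a vertex
to itself, is bad. Take a minimal bad arc $S$ and add a shortest path $N$ between
its ends. The path $N$ avoids the inner vertices of $S$, since otherwise a proper
subarc would be bad. So $N\cup S$ bounds a strip, which we declare finished. The
other new faces are bounded by cycles, and the total perimeter of the unfinished
faces drops by at least $\len S-\len N\geq\frac{\eps}{1+\eps}\len S$.
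\end{proof}

In a strip, let $h(z)$ be the distance from $z$ to $N$. For $\eta>0$, we define
the \emph{$\eta$-marks} on $S$ greedily. The first mark is the start of $S$. The
mark after $s$ is the first later vertex $s'$ with
$h(s')\leq\eta\len{S[s,s']}$. The last mark is the end of $S$, and
\begin{equation}\label{eq:marks}
\sum_{\text{marks }s}h(s)\leq\eta\len S,\qquad
h(z)>\eta\len{S[s,z]}\ \text{ for $z$ strictly between $s$ and $s'$}.
\end{equation}

The next lemma is Klein's spanner~\cite{Klein06}. Analyzing it like a
shallow-light tree~\cite{KRY95} gives $\eps^{-3}$ in place of $\eps^{-4}$.

\begin{lemma}\label{lem:spanner}
Given a patch, we can compute in polynomial time a subgraph $K\supseteq\partial$
of length $O(\len\partial/\eps^3)$ that preserves all distances between vertices
of $\partial$ up to a factor $1+O(\eps)$.
\end{lemma}

\begin{proof}
Start with the skeleton. Consider a strip with distance function $d$, and a
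$(1/\eps)$-mark $s$ in it. Let $z_0$ be a vertex of $N$ nearest to $s$. Moving
from $z_0$ along $N$ in one direction, let $z_{j+1}$ be the first vertex $z$
after $z_j$ with
\[
d(s,z_j)+\len{N[z_j,z]}>(1+\eps)\,d(s,z).
\]
If the last such vertex is $z_q$, summing these inequalities gives
\[
\eps\sum_{j=1}^qd(s,z_j)\leq d(s,z_0)-d(s,z_q)+d(z_0,z_q)\leq2h(s).
\]
Do the same in the other direction, and add shortest paths from $s$ to all the
$z_j$. Now the distances from $s$ to the vertices of $N$ are preserved up to a
factor $1+\eps$. By~\eqref{eq:marks}, we add length $O(\len S/\eps^2)$ per strip.

A path between vertices of $\partial$ consists of skeleton edges and of paths
inside strips with both ends on the skeleton. If both ends are on $N$, or
otherwise both on $S$, we follow that side. In the remaining case the path joins
an inner vertex $u$ of $S$ to some $z\in N$. Let $s$ be the last mark at or
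before $u$. Then $\len{S[s,u]}\leq\eps h(u)\leq\eps d(u,z)$, so going through $s$
costs $(1+O(\eps))d(u,z)$.
\end{proof}

\subsection{Moving a tree to portals}

The following lemma takes the place of~\cite[Theorem 10.7]{BKM09}. It does not
use planarity.

\begin{lemma}\label{lem:portal}
Let $N$ and $S$ be paths at distance at least $w>0$ in a graph, where $S$ may be
empty. Suppose that each of their subpaths is at most $1+\eps$ times as long as
the distance between its ends. Let $\lambda=\eps^3w/12$, and let $Y$ be a set of
\emph{portals} on $N\cup S$ such that every vertex of either path is within
distance $\lambda$ of a portal along that path. Then for every subgraph $F$ there
is a collection of edges of $N\cup S$ and subsets of $Y$, of total cost at most
$(1+2\eps)\len F$, that connects any two vertices of $N\cup S$ connected by $F$.
\end{lemma}

\begin{proof}
We treat the components of $F$ separately, so we may assume that $F$ is a tree
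that meets $N\cup S$. Its vertices on $N\cup S$ are \emph{contacts}. View $F$ as
a metric tree, and let the \emph{height} of a point be its distance in $F$ to the
nearest contact. For $0<t<w/2$, consider the components of the set of points of
height greater than $t$. Let $K_t$ be the union of those that contain a point of
height at least $w/2$. Let $\nu(t)$ be the number of boundary points of $K_t$,
and let $g(t)=\int_0^t\nu(s)\,ds\leq\len F$. We ignore the finitely many heights
of vertices and of local maxima.

\emph{The replacement.} Let $C$ be a component of $F\setminus K_t$. Every
boundary point of $K_t$ in $C$ is joined within $C$ to a contact by a path of
length $t$. The contacts of $C$ lie all on $N$ or all on $S$. Indeed, a path
between contacts of the two kinds has a point equally far from both kinds, and
this point has height at least $w/2$. Let $I_C$ be the subpath of $N$ or $S$
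between the two extreme contacts of $C$, and let $Q_C$ be the path between them
in $C$. Then $\len{I_C}\leq(1+\eps)\len{Q_C}$.

Take the edges of all paths $I_C$. Extend each component of $K_t$ from each of
its boundary points down to a contact, and from there to a nearest portal. Take
the set of portals that the component reaches, as well as the edges leading from
these contacts to the portals. This collection connects all contacts. If $E_t$
denotes the part of $F$ outside $K_t$ and outside all $Q_C$, its cost is at most
\begin{equation}\label{eq:cost}
(1+\eps)\len F-\len{E_t}+(t+2\lambda)\nu(t).
\end{equation}

\emph{The saving.} Let $s<t$. A component $K$ of $K_s$ meets a path $Q_C$ in a
subpath, so at most two boundary points of $K$ lie on $Q_C$. If $K$ meets $C$,
then $K\cap C$ contains a boundary point of $K_t$, because $K$ is connected and
meets $K_t$. So at most $\nu(t)$ pairs $(K,C)$ meet, and at least
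$\nu(s)-2\nu(t)$ points of height $s$ lie in $E_t$. Integrating over $s$ gives
$\len{E_t}\geq g(t)-2t\nu(t)$. Hence~\eqref{eq:cost} is at most
\[
(1+\eps)\len F+(3t+2\lambda)\nu(t)-g(t).
\]

\emph{The choice of $t$.} We need a $t$ with
$(3t+2\lambda)\nu(t)\leq g(t)+\eps\len F$. If there is none, then $\len F>0$ and
the derivative of $\ln(g(t)+\eps\len F)$ exceeds $1/(3t+2\lambda)$ almost
everywhere on $(0,w/2)$. Integrating gives
\[
\frac2\eps\geq\frac{g(w/2)+\eps\len F}{\eps\len F}
\geq\Big(\frac{3w}{4\lambda}\Big)^{1/3}=\frac{9^{1/3}}\eps,
\]
a contradiction.
\end{proof}

\subsection{Bricks}

\begin{theorem}\label{thm:bricks}
Given a patch $D$ and $\eta\in(0,1)$, we can compute in polynomial time a family
$\cB$ of groups with the following properties.
\begin{enumerate}[label=\textup{\textbf{B\arabic*}}]
\item The incidence graph of $\cB$ can be drawn without crossings in the disk
bounded by $\partial$, with the vertices of $\partial$ in place.
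\item Every group has size $O(\eps^{-3}\eta^{-1})$, and
$\sum_{B\in\cB}\smt(D,B)=O(\len\partial/\eps)$.
\item For every subgraph $F$ of $D$ there is a collection of pieces, of cost at
most $(1+2\eps)\len F+O(\eta\len\partial/\eps)$, that connects any two vertices
of $\partial$ connected by $F$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every edge of the skeleton is a group. The other groups are defined in each strip
separately.

\emph{Bases.} Let $s,s'$ be consecutive $\eta$-marks, and let $p=\len{S[s,s']}$.
Put $z_0=s'$. For $j\geq1$, let $z_j$ be the last vertex strictly between $s$ and
$s'$ with $h(z_j)\leq\eta p/2^j$, or $s$ if there is none. By~\eqref{eq:marks} we
have $\len{S[s,z_j]}\leq p/2^j$. The sequence reaches $s$, and the sum of $h$
over its vertices other than $s$ is at most $2\eta p$.

Let $b_0,\dots,b_m$ be all marks and all vertices $z_j$, in their order along
$S$. We call them \emph{bases}. They satisfy $\sum_ih(b_i)\leq2\eta\len S$. Let
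$S_i$ be the path $S[b_{i-1},b_i]$ without its ends. If $(b_{i-1},b_i)$ arose as
$(z_{j+1},z_j)$, put $q_i=p/2^j$. Then
\begin{equation}\label{eq:scale}
\len{S[b_{i-1},b_i]}\leq q_i,\qquad h(b_i)\leq q_i,\qquad h(b_{i-1})\leq2q_i,
\qquad h>\eta q_i/2\ \text{ on }S_i.
\end{equation}

\emph{Columns.} Fix a shortest-path forest rooted at $N$ in the strip. The
\emph{column} of $b_i$ is its path in this forest, and the \emph{top} $a_i\in N$
is the end of the column. We may assume that columns meet $S$ only at their
bases. To arrange this, draw a copy of $S$ with the same ends along the outside
of the strip, join corresponding vertices by edges of length $0$, and let the
copy play the role of $S$. This changes no distances or costs.

The columns and $N$ form a tree, and the arcs $S[b_{i-1},b_i]$ lie on the outer
face of the strip. So the tops appear on $N$ in the order of their bases, and the
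strip is divided into the faces that these arcs close with the tree. The $i$th
\emph{brick} is the subgraph in the $i$th closed face, together with the entire
columns of $b_{i-1}$ and $b_i$. It contains $N_i=N[a_{i-1},a_i]$. As $N$ is a
shortest path, \eqref{eq:scale} gives $\len{N_i}\leq4q_i$.

\emph{Groups.} Lemma~\ref{lem:portal} applies to $N_i$ and $S_i$ in the $i$th
brick, with $w=\eta q_i/2$. Choosing portals greedily gives a suitable set $Y_i$
of size $O(\eps^{-3}\eta^{-1})$. The groups of the strip are the sets $Y_i$ and
the pairs $\{a_i,b_i\}$. Drawing the pairs as noncrossing chords, and each $Y_i$
as a star between two chords, gives B1. The set $Y_i$ is connected by $N_i$, the
arc $S[b_{i-1},b_i]$, and one column. So the groups of the strip cost $O(\len S)$
in total, which gives B2.

For B3, keep the skeleton edges of $F$ and take all pairs $\{a_i,b_i\}$. In each
brick, apply Lemma~\ref{lem:portal} to the union of its two columns and the edges
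of $F$ inside its face. Each column is paid for a constant number of times, so by
Lemma~\ref{lem:strips} the cost is as claimed. To check connectivity, represent
every vertex on a column by the top of that column. A path of $F$ inside a strip
splits into parts that lie in single bricks and end on columns or on
$N_i\cup S_i$. The lemma connects the ends of each part, or their
representatives, and the pairs connect the bases to their representatives.
\end{proof}

\section{Subset TSP}\label{sec:tsp}

Fix a shift. A closed walk of length $O(\opt)$ through all edges of $R[R_0]$
passes a port $y_P$ of every tile $P$ that contains a terminal. Lift this walk
and apply Observation~\ref{obs:emulate}(ii). We obtain a connected subgraph $M$
of $H$, of length $O(\ell\cdot\opt)$, that contains all the ports $y_P$. Apply
Lemma~\ref{lem:spanner} to the faces of $M$; if $M$ is a single vertex, there is
nothing to do. This gives a subgraph $K$ of $H$ with
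\[
\len K=O(\eps^{-3}\ell)\cdot\opt
\]
that preserves the distances between the ports $y_P$ up to a factor $1+O(\eps)$.

Let $\cB$ consist of the sets $B_P$ of the near tiles and the edges of $K$ in the
far gadgets. This is a family of groups in $G^*$. It is planar, since each $B_P$
can be drawn as a star in $D_P$.

\begin{lemma}\label{lem:tour}
For a good shift, there is a $\cB$-tour of cost $(1+O(\eps))\opt$, and
$W(\cB)=O(\eps^{-3}\ell^3)\cdot\opt$.
\end{lemma}

\begin{proof}
Cut the tour of Lemma~\ref{lem:good} at the terminals into \emph{legs}. A leg
that stays in near tiles splits at its ports into pieces of the groups $B_P$.

Any other leg has length $\Omega(r)$, so there are $O(\opt/r)$ such legs.
Consider one, running from a terminal in tile $P$ to a terminal in tile $P'$. Let
$p$ and $p'$ be its first and last port. Suppose that the part between them has
length $d$ and passes $j$ ports. Replace this part by the piece $\{p,y_P\}$, a
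shortest path from $y_P$ to $y_{P'}$ in $K$, and the piece $\{y_{P'},p'\}$. By
Observation~\ref{obs:emulate}(ii) and (iii), this costs at most
$(1+O(\eps))d+O(j\ell+L\ell)$. Each passage of the new path through the gadget of
a near tile can be replaced by a piece of that tile, at no extra cost. The total
increase is
\[
O(\eps+\ell/L+L\ell/r)\cdot\opt=O(\eps)\cdot\opt.
\]

The edges of $K$ contribute at most $2\len K$ to the weight. By~\eqref{eq:bag}, a
near tile with $m_P=O(L^2)$ ports contributes
$O((m_P+t_P)(L^2+t_P))=O(m_PL^2+t_PL^2/\eps)$. By Lemma~\ref{lem:good}(ii), these
terms sum to $O(rL+L^2/\eps)\cdot\opt=O(\eps^{-3}\ell^3)\cdot\opt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tsp}]
For the EPTAS, apply Theorem~\ref{thm:dp} with $k=\lceil\eps^{-4}\ell^3\rceil$
for every shift. Map the resulting tours to $G$ by
Observation~\ref{obs:emulate}(i), and return the shortest. By
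Lemma~\ref{lem:tour}, it has length $(1+O(\eps))\opt$. The running time is
$2^{O(\eps^{-4}\ell^4)}\poly(n)$.

For the spanner, consider every shift. Take a shortest path in $G$ between any
two members of $B_P$ for each near tile $P$. For each far tile, take one between
any two ports whose pendant edges are in $K$. Let $G'$ be induced by the vertices
of all these paths. Cutting the $\cB$-tour of Lemma~\ref{lem:tour} at its ports
and terminals shows that $G'$ contains a tour that is no longer.

It remains to bound the size. For one shift, $O(r\cdot\opt+\len K)$ ports are
involved, as pendant edges have length at least $1$. Each is joined to $O(L^2)$
ports by paths of length $O(L)$. Each terminal is joined to $O(L^2/\eps)$
vertices by paths of length $O(L^2)$. This gives $O(\eps^{-6}\ell^4)\cdot\opt$
vertices per shift, and $O(\eps^{-9}\ell^7)\cdot\opt$ over all $L^3$ shifts.
\end{proof}

\section{Steiner Tree}\label{sec:steiner}

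\subsection{Trees in the hybrid graph}

Let $F$ be a tree in $G_\sigma$ or $G^*$ whose leaves are terminals. Cutting $F$
at the ports divides it into \emph{parts}, each lying in one tile graph or
gadget. A part in a far tile has only ports as leaves. We call it
\emph{branching} if it has at least three.

\begin{lemma}\label{lem:branch}
The branching parts of $F$ have $O(\len F/r)$ leaves in total.
\end{lemma}

\begin{proof}
We use edge-disjoint paths to the leaves, as in Borchers and Du~\cite{BD97}. Root
$F$ at a leaf, and let every inner vertex prefer one of its children. From each
non-preferred child edge, follow preferred children down to a leaf. These paths
are edge-disjoint. An inner vertex of degree $d$ starts $d-2$ of them, so a
branching part with $j$ leaves starts $j-2\geq j/3$. Each of these leads from a
far tile to a terminal and has length $\Omega(r)$.
\end{proof}

\begin{lemma}\label{lem:hybrid}
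For a good shift, $\smt(G^*,T)\leq(1+O(\eps))\opt$. For every shift, if $F$ is a
Steiner tree of $(G^*,T)$ whose leaves are terminals, then the ports and
terminals of each part can be connected in $G$, in polynomial time, at total cost
$(1+O(\eps))\len F$.
\end{lemma}

\begin{proof}
Take the tree of Lemma~\ref{lem:good}, prune it so that its leaves are terminals,
and keep its near parts. Replace each far part with two leaves by a path in the
gadget. This costs $O(\ell)$ extra per part, and there are $O(\opt/L)$ parts.
Replace each branching part with $j$ leaves by $j-1$ paths of length $O(L\ell)$
in $G^*$, using Observation~\ref{obs:emulate}(iii). By Lemma~\ref{lem:branch},
the total increase is $O(\ell/L+L\ell/r)\cdot\opt=O(\eps)\cdot\opt$.

For the second claim, near parts and far parts with two leaves map to $G$ without
getting longer. A branching part with $j$ leaves is replaced by $j-1$ paths of
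length $O(L)$ in $G$. By Lemma~\ref{lem:branch}, these paths cost
$O(L\len F/r)=O(\eps)\len F$ in total.
\end{proof}

\subsection{The structure theorem}

\begin{theorem}\label{thm:structure}
For every shift, we can compute in polynomial time a planar family $\cB$ in $G^*$
that covers $T$, whose groups have size at most $\theta=O(\eps^{-7}\ell^2)$, and
for which $\sum_{B\in\cB}\smt(G^*,B)=O(r/\eps)\cdot\opt$. For a good shift, there
is a $\cB$-tree of cost $(1+O(\eps))\opt$.
\end{theorem}

\begin{proof}
In $H$, replace the gadget of each near tile $P$ by the boundary of $D_P$, viewed
as a cycle through the ports. Give the edge between consecutive ports $p,q$ the
length $1+\dist_{G_P}(p,q)$. Lifting the walk around the outer face of $R[P]$
shows that this cycle has length $O(|P|)$. The union $M$ of these cycles is
connected, and $\len M=O(r\cdot\opt)$ by Lemma~\ref{lem:good}. Distances in the
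new plane graph are at least those in $G^*$.

Apply Theorem~\ref{thm:bricks} with $\eta=\eps^2/r$ to every face of $M$ other
than the disks $D_P$ of the near tiles. Let $\cB$ consist of the resulting groups
and the sets $B_P$ of the near tiles. It is planar by B1, since each $B_P$ can be
drawn in its own face. The bounds on sizes and costs follow from B2
and~\eqref{eq:bag}, as $\eps^{-3}\eta^{-1}=\eps^{-5}r=O(\eps^{-7}\ell^2)$.

For a good shift, take an optimal Steiner tree of $(G^*,T)$. The ports and
terminals of each near part form a piece of some $B_P$. The remaining edges lie
in the faces to which we applied Theorem~\ref{thm:bricks}, and their only role is
to connect vertices of $M$. Replace them by pieces using B3. The resulting
$\cB$-tree costs at most
\[
(1+2\eps)\smt(G^*,T)+O(\eta\len M/\eps),
\]
which is $(1+O(\eps))\opt$ by Lemma~\ref{lem:hybrid}.
\end{proof}

\subsection{The algorithm and the spanner}

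\begin{proof}[Proof of Theorem~\ref{thm:stalg}]
The family of Theorem~\ref{thm:structure} has weight $O(\theta r/\eps)\cdot\opt$.
For every shift, apply Theorem~\ref{thm:dp} with
$k=\lceil\theta r/\eps^2\rceil=O(\eps^{-11}\ell^4)$. Prune the resulting tree and
map it to $G$ by Lemma~\ref{lem:hybrid}. The shortest of these trees has length
$(1+O(\eps))\opt$, and the running time is $2^{O(\eps^{-11}\ell^5)}\poly(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stspanner}]
For each shift, let $U$ be the union of optimal Steiner trees in $G^*$ for all
pieces of the family of Theorem~\ref{thm:structure}. Then
$\len U\leq2^\theta\cdot O(r/\eps)\cdot\opt$. Call a tile \emph{relevant} if it
is near or if $U$ contains a pendant edge of its gadget. There are
$O(r\cdot\opt+\len U)$ relevant tiles. For each relevant tile $P$ and each subset
of $B_P$, compute an optimal Steiner tree in $G$. By~\eqref{eq:bag}, these trees
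have $2^{O(L^2/\eps)}$ vertices per tile. Let $G'$ be induced by the vertices of
all these trees, over all shifts.

Since $L^2/\eps=O(\eps^{-7}\ell^2)$, the graph $G'$ has size
$2^{O(\eps^{-7}\ell^2)}\cdot\opt$, and it is computed in time
$2^{O(\eps^{-7}\ell^2)}\poly(n)$~\cite{DW71}. For a good shift, $U$ contains a
Steiner tree of length $(1+O(\eps))\opt$ whose leaves are terminals. All of its
parts lie in relevant tiles. So by Lemma~\ref{lem:hybrid}, $G'$ contains a
Steiner tree of length $(1+O(\eps))\opt$.
\end{proof}

\end{document}
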